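\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\Gr{{\rm Gr}}
\def\gr{{\rm gr}}
\def\af{{\rm af}}
\def\Sym{{\rm Sym}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\EE{{\mathbb E}}
\def\FF{\mathcal{F}}
\def\HH{\mathcal{H}}
\def\MM{\mathcal{M}}
\def\XX{\mathcal{X}}

\begin{document}
\title[Affine Schubert classes and nonnegative characters]{Affine Schubert classes, nonnegative characters, and hard Lefschetz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam showed that a representation of a simple group $G$ turns the Schubert classes of its affine Grassmannian into Schur-positive symmetric functions. We show that no representation is needed: a Hopf morphism to symmetric functions has this property if and only if its character is nonnegative on Schubert classes. The proof rests on a hard Lefschetz theorem for positive characters.
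\end{abstract}
\maketitle

\section{Affine Schubert classes are Schur positive whenever they can be}
Throughout, $G$ is a simply-connected semisimple complex group with affine Grassmannian $\Gr=\Gr_G$. Coefficients are real and Hopf morphisms are graded. Write $W^0$ for the set of minimal representatives of $W_\af/W$. Each $w\in W^0$ gives a Schubert variety $X_w$ of dimension $\ell(w)$, and the classes $\xi_w=[X_w]$ form a basis of the Hopf algebra $H_*(\Gr)$. We identify $H_*(\Gr_{SL(m)})$ with the subring $\R[h_1,\ldots,h_{m-1}]$ of the ring $\Sym$ of symmetric functions. Its Schubert classes are the $(m-1)$-Schur functions \cite{Lam1}, and for $m=\infty$ they are the Schur functions.

Call a Hopf morphism $H_*(\Gr_G)\to H_*(\Gr_{G'})$ {\it positive} if it sends every Schubert class to a nonnegative combination of Schubert classes. Lam \cite[Theorem 1]{Lam2} proved that the morphism induced by an inclusion $G\subset G'$ is positive. The case $G'=SL(\infty)$ realizes affine Schubert classes as Schur-positive symmetric functions, and he asked how much freedom there is in such a realization. We determine all the positive ones.

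A {\it character} is an algebra morphism $H_*(\Gr)\to\R$. Equivalently, it is a grouplike series $u=1+u_1+u_2+\cdots$ with $u_i\in H^{2i}(\Gr)$. Put $u(x)=\sum u_ix^i$ and $s_\mu(u)=\det(u_{\mu_i-i+j})$. By a theorem of Aguiar, Bergeron, and Sottile \cite{ABS} and the Cauchy identity, the Hopf morphisms $H_*(\Gr)\to\Sym$ are exactly the maps
\begin{equation}\label{E:eta}
\eta_u(\xi)=\langle u(x_1)u(x_2)\cdots,\xi\rangle=\sum_\mu\langle s_\mu(u),\xi\rangle\,s_\mu ,
\end{equation}
one for each character $u$. Let $L\in H^2(\Gr)$ be the sum of the Schubert divisor classes. It is ample and primitive, so $e^{tL}$ is a character. Fix a regular antidominant element $\lambda_0$ of the coroot lattice, and define the polynomial
$$\tau_u(t)=\langle ue^{tL},\xi_{t_{\lambda_0}}\rangle .$$

\begin{thm}\label{thm:main}
There is an integer $m_G$ with the following property. Let $m_G<m\le\infty$. Then every $\eta_u$ takes values in $H_*(\Gr_{SL(m)})$, and the following are equivalent:
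\begin{enumerate}
\item[(a)] $\eta_u:H_*(\Gr_G)\to H_*(\Gr_{SL(m)})$ is positive;
\item[(b)] $\langle u,\xi_w\rangle\ge0$ for all $w\in W^0$;
\item[(c)] $\tau_u$ has no zero in $(0,\infty)$.
\end{enumerate}
If these hold and $\tau_u(0)\ne0$, then for each $w$ every Schubert class of dimension $\ell(w)$ occurs in $\eta_u(\xi_w)$ with a strictly positive coefficient.
\end{thm}

Thus Schur positivity is decided by the coefficients of the one-row Schur functions. The characters in (b) are understood. By Rietsch \cite{Rie} in type $A$ and Lam and Rietsch \cite{LR} in general, they form the totally nonnegative part of the centralizer of a principal nilpotent element for the dual group, and this set is homeomorphic to $\R_{\ge0}^{{\rm rank}\,G}$. Theorem \ref{thm:main} shows that the Schur-positive realizations are parametrized by this whole orthant. Representations account for countably many of its points.

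Condition (b) gives monomial positivity at once, by Kumar and Nori \cite{KN}, and criteria like (c) are familiar from the Toda lattice \cite{GS}. The new content is that either one implies (a). Later refinements of Lam's theorem, such as the combinatorial rule of \cite{LLMS}, the graded version of \cite{BMPS}, and the $K$-theoretic version of \cite{BMS}, concern the inclusion $SL(n)\subset SL(n+1)$. Theorem \ref{thm:main} goes beyond them already for $k$-Schur functions (Section \ref{sec:typeA}). We do not treat other targets $G'$; see Remark \ref{rem:open}.

A general $\eta_u$ is not induced by a map of varieties, so Lam's argument is unavailable. Our substitute is the next theorem. We grade intersection cohomology so that $IH(Y)$ lies in degrees $-\dim Y,\ldots,\dim Y$.

\begin{thm}\label{thm:HL}
Suppose that $\tau_u$ has no zero in $[0,\infty)$, and let $Y\subset\Gr$ be an irreducible projective subvariety. For every $k$, multiplication by $u$ induces an isomorphism
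$$IH^{\le k}(Y)\longrightarrow IH(Y)/IH^{<-k}(Y).$$
\end{thm}

For $u=e^L$ this is the usual hard Lefschetz theorem. For spherical Schubert varieties it follows from the geometric Satake correspondence. We reach the other Schubert varieties by a tensor power argument, and all other subvarieties by degeneration.

Several tools are borrowed. Degenerating along one-parameter subgroups goes back to Hirschowitz \cite{Hir}. Carrying Hodge--Riemann relations along a path is the method of \cite{dCM}. Proposition \ref{prop:complex} extends a lemma of Deligne and Saito on Lefschetz complexes \cite[\S4.2]{Sa1}, \cite{GN}. Positivity of Schur classes of ample vector bundles is due to Fulton and Lazarsfeld \cite{FL}. Its connection with Hodge--Riemann relations is developed by Ross and Toma \cite{RT} and, in an axiomatic setting, by Larson and Stapledon \cite{LSt}.

\section{Characters and orthogonal polynomials}\label{sec:forms}
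Let $A=H^*(\Gr)$ and $\hat A=\prod_iH^{2i}(\Gr)$. A {\it module} is a finite-dimensional graded $A$-module $M$. Its dual is graded by $(M^*)^k=(M^{-k})^*$. Tensor products of modules are formed with the coproduct of $A$.

A {\it test form} is a symmetric bilinear map $\beta:V\times V\to\hat A$, where $V=\bigoplus_{a\ge0}V^{2a}$ is a graded real vector space with finite-dimensional pieces. It pairs $M\otimes V$ with $M^*\otimes V$ by
$$T(x\otimes p,f\otimes p')=f(\beta(p,p')x).$$
We say that $M$ is {\it $\beta$-Lefschetz} if $T$ is perfect on $(M\otimes V)^{\le k}\times(M^*\otimes V)^{\le k}$ for all $k$.

In that case the Gram--Schmidt process applies. Each $x\in(M\otimes V)^k$ has a unique {\it lift} $\tilde x\in x+(M\otimes V)^{<k}$ orthogonal to $(M^*\otimes V)^{<k}$, and similarly on the other side. The lift involves only degrees of the same parity as $k$. Lifts of different degrees are orthogonal, and lifts of equal degree pair perfectly. Conversely, if there are linear lifts with these two properties, then $M$ is $\beta$-Lefschetz and they are the lifts just defined. By uniqueness, lifts commute with degree-preserving maps between $\beta$-Lefschetz modules.

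A character $u$ is a test form on $V=\R$, and $M$ is $u$-Lefschetz exactly when all the maps $u:M^{\le k}\to M/M^{<-k}$ are bijective. For $x\in M^k$ we then have $u\tilde x\in M^{\le-k}$. Taking the component of degree $-k$ defines an isomorphism
$$\Phi_u:M^k\to M^{-k}.$$
If $L$ satisfies hard Lefschetz on $M$, then $M$ is $e^L$-Lefschetz and $\Phi_{e^L}$ is the Weyl element of the corresponding $SL(2)$. It sends $L^ax$, for $x\in M^{-i}$ primitive, to a positive multiple of $(-1)^aL^{i-a}x$. When $M$ is both $u$-Lefschetz and $e^L$-Lefschetz, we write $\rho_u(M)$ for the spectral radius of $\Phi_{e^L}^{-1}\Phi_u$.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item The $\beta$-Lefschetz modules are closed under direct summands and extensions. The value of $\rho_u$ on an extension is the larger of its values on the two pieces.
\item If $M$ is $\beta$-Lefschetz for $G$ and $M'$ is $\beta'$-Lefschetz for $G'$, then $M\boxtimes M'$ is $(\beta\boxtimes\beta')$-Lefschetz for $G\times G'$.
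\item For a character $u$, the $u$-Lefschetz modules are closed under tensor products, and $\rho_u(M\otimes M')=\rho_u(M)\rho_u(M')$.
\item If characters $u^{(n)}$ converge to $u$, and the numbers $\rho_{u^{(n)}}(M)$ are defined and bounded, then $M$ is $u$-Lefschetz.
\end{enumerate}
\end{lem}
\begin{proof}
The pairing is a natural map $(M\otimes V)^{\le k}\to((M^*\otimes V)^{\le k})^*$ between exact functors of $M$, and $\Phi_u$ is natural. This gives (1). For (2) and (3), use the lifts $\tilde x\otimes\tilde x'$. In (3) the character acts as $u\otimes u$, so $\Phi_u$ acts as $\Phi_u\otimes\Phi_u$.

For (4), let $\delta_k(u)$ be the determinant of $u:M^{\le k}\to M/M^{<-k}$ in a fixed homogeneous basis. If $M$ is $u$-Lefschetz, this map is block triangular on the lifts, with diagonal blocks $\Phi_u$. Hence $g_n=\Phi_{e^L}^{-1}\Phi_{u^{(n)}}$ satisfies
$$|\det(g_n|_{M^{\le k}})|=|\delta_k(u^{(n)})/\delta_k(e^L)|.$$
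For large $k$ both $\delta_k$ equal $1$, so $|\det g_n|=1$. The eigenvalues of $g_n$ are bounded above, and therefore also bounded away from zero. So $\delta_k(u^{(n)})$ is bounded away from zero, and $\delta_k(u)\neq0$.
\end{proof}

A continuous family $\beta_\theta$, $0\le\theta\le1$, of test forms on $V$ is an {\it admissible path} if $\beta_0=e^L\gamma$ for a real symmetric form $\gamma$ such that, for all $a$, the form $(-1)^a\gamma$ is positive definite on the orthogonal complement of $V^{<2a}$ in $V^{\le2a}$. A path of characters starting at $e^L$ is an example.

Here is the other family that we need. Let $V=\R[y]$ with $\deg y=2$, and fix $k_0\in\Z$. Let $\zeta$ be a standard Gaussian random variable. For $\varepsilon\ge0$ put $z=e^{\sqrt{-1}\,\varepsilon\zeta}$, and substitute $y=(z-1)/\varepsilon$, read as $\sqrt{-1}\,\zeta$ when $\varepsilon=0$. Define
$$\beta_{u,\varepsilon}(p,p')=\sum_{j\ge0}\EE\big[p(y)p'(y)z^{k_0-j}\big]\,u_j .$$
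The coefficients are real, by the symmetry $\zeta\mapsto-\zeta$. They are continuous in $\varepsilon\ge0$, since $|y|\le|\zeta|$. We have $\beta_{u,0}=u\gamma$, where $\gamma(p,p')=\EE[(pp')(\sqrt{-1}\,\zeta)]$. The monic orthogonal polynomials for $\gamma$ are rescaled Hermite polynomials, with self-pairings $(-1)^aa!$. So $\gamma$ has the signs required above. For $\varepsilon>0$ we regard $z=1+\varepsilon y$ as an element of $V$, and then
\begin{equation}\label{E:moments}
\beta_{u,\varepsilon}(z^a,z^b)=\sum_{j\ge0}q^{(a+b+k_0-j)^2}u_j,\qquad q=e^{-\varepsilon^2/2}.
\end{equation}

\begin{lem}\label{lem:gauss}
A $u$-Lefschetz module is $\beta_{u,\varepsilon}$-Lefschetz for every $\varepsilon\ge0$.
\end{lem}
\begin{proof}
For $\varepsilon=0$, tensor the lifts for $u$ with the orthogonal polynomials. Let $\varepsilon>0$. For $x\in M^i$, let $\tilde x=\sum_{b\ge0}\tilde x_{i-2b}$ be its lift for $u$, split into homogeneous components. Set $x[a]=\sum_b\tilde x_{i-2b}\otimes z^{a+b}$ for $a\ge0$. As $x$ runs through a homogeneous basis, the $x[a]$ with $i+2a\le k$ form a basis of $(M\otimes V)^{\le k}$. Define $f[a']$ in the same way for $f\in(M^*)^{i'}$.

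Only the $u_j$ with $j=b+b'-(i+i')/2$ can pair $\tilde x_{i-2b}$ with $\tilde f_{i'-2b'}$. So \eqref{E:moments} gives
$$T(x[a],f[a'])=q^{(a+a'+k_0+(i+i')/2)^2}\,\tilde f(u\tilde x).$$
This vanishes unless $i=i'$. The block for $i$ is the tensor product of a perfect pairing with the matrix $(q^{(a+a'+k_0+i)^2})$, where $0\le a,a'\le(k-i)/2$. Rescaling rows and columns turns this into the Vandermonde matrix $(q^{2aa'})$, which is invertible because $0<q<1$.
\end{proof}

\section{Degeneration to Schubert varieties}\label{sec:degen}
By a {\it Hodge module} we mean a finite direct sum of polarizable pure Hodge modules, possibly of different weights. Its underlying perverse sheaf is semisimple. The intersection complex of an irreducible variety is an example.

\subsection{Nearby cycles}\label{sec:nearby}
A {\it degeneration} consists of a projective morphism from a variety $\XX$ to a smooth curve, an embedding of one reduced fiber $\XX_o$ in $\Gr$, and a polarizable pure Hodge module on $\XX\setminus\XX_o$. Let $\psi$ be its perverse sheaf of nearby cycles. The module $H^*(\psi)$ is isomorphic to the cohomology of a nearby fiber with coefficients in the restricted perverse sheaf, compatibly with cup product by $H^*(\XX)$.

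We recall what we need from Saito's theory \cite[\S\S4.2, 5.2, 5.3]{Sa1}, \cite[Theorem 3.21]{Sa2}; see \cite[1.4, 2.2, 2.6]{Sa3} for a summary. The associated graded $\gr\,\psi$ for the monodromy filtration, centered at $0$, is a Hodge module. Put
$$E^k_j=H^k(\gr_j\psi),\qquad E=\bigoplus E^k_j=H^*(\gr\,\psi).$$
The spectral sequence of the filtration has first differential $d:E^k_j\to E^{k+1}_{j-1}$ and degenerates at the second page. Thus $H=\ker d/\,{\rm im}\,d$ is the associated graded of a filtration of $H^*(\psi)$ by submodules. The logarithm $N:E^k_j\to E^k_{j-2}$ of the unipotent part of monodromy commutes with $d$, and both commute with $A$. Since $N^j:E_j\to E_{-j}$ is bijective, $N$ and the grading $j$ extend uniquely to an $A$-linear action of $\mathfrak{sl}_2$. Let $\Lambda$ be its raising operator and $\sigma=e^{-\Lambda}e^Ne^{-\Lambda}$ its Weyl element.

There is also a nondegenerate real bilinear form $S$ on $E$, pairing $E^k_j$ with $E^{-k}_{-j}$, with the following properties.
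\begin{enumerate}
\item[(P1)] Elements of $A$ are self-adjoint. Up to signs depending only on the parities of $k$ and $j$, the form $S$ is symmetric, and $d$ and $\sigma$ are self-adjoint.
\item[(P2)] $E$ is $e^L$-Lefschetz. There are signs $\kappa_{k,j}=-\kappa_{k+2,j}$ such that $\kappa_{k,j}S(\sigma\Phi_{e^L}x,x')$ is symmetric and positive definite on $E^k_j$.
\end{enumerate}
Indeed, take the pairing induced by a polarization, and insert the Weil operator in the second argument. The Weil operator commutes with $d$ and $N$, and also with $A$ because $H^{2p}(\Gr)$ has type $(p,p)$. The filtration is self-dual and $N$ is skew-adjoint, which gives (P1). By \cite[Th\'eor\`eme 5.3.1]{Sa1}, $L$ satisfies hard Lefschetz on $E$, and $(-1)^{i(i-1)/2}S(x,L^iN^nx')$ is symmetric and positive definite on the part of $E^{-i}_n$ primitive for both $L$ and $N$. For such $x$, the operator $\sigma\Phi_{e^L}$ sends $L^aN^bx$ to a positive multiple of $(-1)^{a+b}L^{i-a}N^{n-b}x$. The Lefschetz decomposition now gives (P2), with $\kappa_{k,j}=(-1)^{j+k(k+1)/2}$.

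\begin{prop}\label{prop:complex}
Let $\beta_\theta$ be an admissible path. If $H^*(\gr\,\psi)$ is $\beta_\theta$-Lefschetz for all $\theta$, then so is $H^*(\psi)$. If moreover $\beta_\theta=u_\theta$ is a path of characters, then
$$\rho_{u_\theta}(H^*(\psi))\le\rho_{u_\theta}(H^*(\gr\,\psi)).$$
\end{prop}
\begin{proof}
By Lemma \ref{lem:basic}(1), it suffices to prove both claims for $H$ in place of $H^*(\psi)$. Let $D=E\otimes V$, bigraded by total degree $k$ and by $j$. Identifying $E^*$ with $E$ through $S$ makes the pairing into the form
$$T(x\otimes p,x'\otimes p')=S(\beta_\theta(p,p')x,x')$$
on $D$. It inherits (P1), so left and right lifts agree. Lifts commute with $\mathfrak{sl}_2$. On $D^k_j$ define
$$(x,x')_\theta=\kappa_{k,j}\,T(\sigma\tilde x,\tilde x').$$
At $\theta=0$, lifts are tensor products of lifts, and $D^k_j$ is the orthogonal sum of the spaces $E_j^{k-2a}\otimes V^{2a}$. By (P2) and the signs of $\gamma$, the form $(\ ,\ )_0$ is symmetric and positive definite. For every $\theta$ the form is nondegenerate, and it is symmetric up to a sign independent of $\theta$. By continuity it is always symmetric and positive definite. Fix $\theta$, declare distinct $D^k_j$ orthogonal, and take adjoints for this inner product.

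Let $x\in D^k_j$. Then $d\tilde x\in D^{\le k+1}$, and by (P1) it is $T$-orthogonal to $D^{<k-1}$. By parity we obtain a three-term recurrence
\begin{equation}\label{E:three}
d\tilde x=\widetilde{dx}+\widetilde{d'x},\qquad d':D^k_j\to D^{k-1}_{j-1}.
\end{equation}
The operator $d'$ commutes with $N$, and $d^2=0$ gives $d'^2=0$ and $dd'+d'd=0$. For $x'\in D^{k+1}_{j-1}$,
$$(dx,x')_\theta=\pm T(\sigma d\tilde x,\tilde x')=\pm T(\tilde x,d\sigma\tilde x')=\pm(x,\sigma^{-1}d'\sigma x')_\theta .$$
Hence $d^*=\pm\sigma^{-1}d'\sigma$ on each bigraded piece. In the same way $d'^*=\pm\sigma^{-1}d\sigma$.

Both $d$ and $d'$ have weight $-1$ and commute with $N$. So each generates a standard representation of $\mathfrak{sl}_2$, or is zero. With $\partial=[\Lambda,d]$ and $\partial'=[\Lambda,d']$, it follows that $d^*=\pm\partial'$ and $d'^*=\pm\partial$ on each piece. Applying $[\Lambda,\cdot]$ to $dd'+d'd=0$ gives
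$$d\partial'+\partial'd=-(d'\partial+\partial d').$$
On each piece the left side is $\pm dd^*\pm d^*d$. Since the images of $d$ and $d^*$ are orthogonal, its kernel is $\HH=\ker d\cap\ker d^*$, whatever the signs. The same reasoning on the right shows that $\HH=\ker d'\cap\ker d'^*$. So $\HH$ is the common kernel of $d,\partial,d',\partial'$. It is therefore stable under $\mathfrak{sl}_2$ and under $\sigma$.

Passing to cohomology classes maps $\HH$ isomorphically onto $H\otimes V$. For homogeneous $x\in\HH$ we have $d\tilde x=0$ by \eqref{E:three}, so we may propose $[\tilde x]$ as a lift of $[x]$. The form $S$ induces a perfect form on $H$. For the induced $T$, the proposed lifts of different degrees are orthogonal. Those of equal degree pair perfectly, because $\sigma\HH=\HH$ and $(\ ,\ )_\theta$ is definite. Thus $H$ is $\beta_\theta$-Lefschetz.

Now let $\beta_\theta=u_\theta$. Then
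$$(x,x')_\theta=\kappa_{k,j}S(\sigma\Phi_{u_\theta}x,x')=(\Phi_{e^L}^{-1}\Phi_{u_\theta}x,x')_0 .$$
So $\rho_{u_\theta}(E)$ is the least $C$ such that $(x,x)_\theta\le C(x,x)_0$ on $E$. The $\mathfrak{sl}_2$-action transported from $\HH$ to $H$ is determined by $N$ and $j$, so it does not depend on $\theta$. The same formula therefore defines inner products on $H$, and describes $\rho_{u_\theta}(H)$ in the same way. By the previous paragraph, the $\theta$-norm of a class in $H$ is that of its representative in $\HH$. This is the least $\theta$-norm of any representative. Hence an inequality $(x,x)_\theta\le C(x,x)_0$ on $E$ passes to $H$.
\end{proof}

\subsection{One-parameter subgroups}

\begin{prop}\label{prop:reduce}
Let $\beta_\theta$ be an admissible path such that $IH(X_v)$ is $\beta_\theta$-Lefschetz for all $v\in W^0$ and all $\theta$. Let $\MM$ be a Hodge module on $\Gr$ with projective support of dimension at most $n$. Then $H^*(\MM)$ is $\beta_\theta$-Lefschetz for all $\theta$. For a path of characters,
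$$\rho_{u_\theta}(H^*(\MM))\le\max_{\ell(v)\le n}\rho_{u_\theta}(IH(X_v)).$$
\end{prop}
\begin{proof}
Choose a Schubert variety $X$ containing the support. The pro-unipotent radical of the Iwahori subgroup acts on $X$ through a unipotent algebraic group $U$, whose orbits are the Schubert cells. Choose closed normal subgroups $1=U_0\subset U_1\subset\cdots\subset U$ with $\dim U_i=i$. Call $\MM$ {\it $U_i$-invariant} if its perverse sheaf $\FF$ satisfies $g^*\FF\cong\FF$ for all $g\in U_i$. We prove the proposition for $U_i$-invariant $\MM$ on $X$, by descending induction on $i$.

The group $U_i$ is divisible, so it has no nontrivial finite quotient. Hence every simple summand of $\FF$ is $U_i$-invariant, and we may assume $\MM$ pure. Write such a summand as $IC(Z,\mathcal L)$, where $Z$ is the largest smooth open subset of its support on which it is a shifted local system. Then $Z$ is $U_i$-stable. If $U_i=U$, then $Z$ contains a dense Schubert cell, which is simply connected. So $H^*(\MM)$ is a sum of modules $IH(X_v)$ with $\ell(v)\le n$, and we are done.

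Otherwise choose a one-parameter subgroup $\alpha:\C\to U$ with $U_{i+1}=U_i\,\alpha(\C)$. Pull $\MM$ back along the smooth map $X\times\C\to X$, $(x,t)\mapsto\alpha(-t)x$, and shift by one. Let $\widetilde\FF$ be the resulting perverse sheaf, and let $\psi$ be its nearby cycles at $t=\infty$ in $X\times\PP^1$. Since $U$ is connected, $H^*(\psi)\cong H^*(\MM)$ as modules. The support of $\psi$ has dimension at most $n$. By Proposition \ref{prop:complex} and induction, it remains to show that $\gr\,\psi$ is $U_{i+1}$-invariant. As $\gr\,\psi$ is the semisimplification of $\psi$, it suffices to show that $g^*\psi\cong\psi$ for $g\in U_i$ and for $g=\alpha(s)$.

Let $g\in U_i$ and put $g_t=\alpha(-t)g\alpha(t)\in U_i$. For each $Z$ as above, the maps $Z\times\C\to Z$ given by $(x,t)\mapsto x$ and $(x,t)\mapsto g_tx$ are homotopic. They therefore pull $\mathcal L$ back to isomorphic local systems. Taking intermediate extensions gives $(g\times1)^*\widetilde\FF\cong\widetilde\FF$, and so $g^*\psi\cong\psi$.

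Finally, the automorphism $(x,t)\mapsto(\alpha(s)x,t+s)$ of $X\times\PP^1$ preserves $\widetilde\FF$, and acts by $\alpha(s)$ on the fiber at infinity. Up to isomorphism, nearby cycles do not depend on the local coordinate on the base. Hence $\alpha(s)^*\psi\cong\psi$.
\end{proof}

\section{Hard Lefschetz for positive characters}\label{sec:HL}
Let $K\subset G$ be a maximal compact subgroup. The group $\Omega K$ of polynomial based loops is homeomorphic to $\Gr$ \cite{PS}, and its multiplication induces the coproduct of $A$. For $\mu$ antidominant in the coroot lattice, $t_\mu\in W^0$, and the $X_{t_\mu}$ are the spherical Schubert varieties. Every $v\in W^0$ has the form $xt_\lambda$ with $x\in W$ and $\lambda$ antidominant. By results of Peterson (see \cite{LS}),
\begin{equation}\label{E:factor}
vt_\mu\in W^0,\qquad\ell(vt_\mu)=\ell(v)+\ell(t_\mu),\qquad\xi_v\,\xi_{t_\mu}=\xi_{vt_\mu}.
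\end{equation}

Let $B$ be a finite set of nonzero generators of the monoid of antidominant elements. For each $x\in W$, the set $\{\lambda\mid xt_\lambda\in W^0\}$ is an ideal of this monoid, so it is finitely generated. Hence there is a finite set $F\subset W^0$ such that every $w\in W^0$ can be written as
\begin{equation}\label{E:gen}
w=v\,t_{\mu_1}\cdots t_{\mu_p},\qquad v\in F,\quad\mu_i\in B,\quad p\le\ell(w).
\end{equation}
We define $m_G$ to be the largest length of an element of $F\cup\{t_\mu\mid\mu\in B\}$.

\begin{lem}\label{lem:conv}
The module $IH(X_{vt_\mu})$ is a direct summand of $IH(X_v)\otimes IH(X_{t_\mu})$.
\end{lem}
\begin{proof}
Consider the convolution map $X_v\tilde\times X_{t_\mu}\to\Gr$. Representing points of the first factor by elements of $\Omega K$ gives a homeomorphism of its source with $X_v\times X_{t_\mu}$, under which the map is multiplication of loops. Intersection cohomology is a topological invariant, so that of the source is the module $IH(X_v)\otimes IH(X_{t_\mu})$. The image is closed, irreducible, and Iwahori-stable. By \eqref{E:factor} it is $X_{vt_\mu}$, and the map is birational. Now apply the decomposition theorem \cite{BBD}.
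\end{proof}

\begin{lem}\label{lem:satake}
If $u$ is a character with $\tau_u(0)\ne0$, then $IH(X_{t_\mu})$ is $u$-Lefschetz for every antidominant $\mu$.
\end{lem}
\begin{proof}
We may complexify. By the geometric Satake correspondence \cite{Gin,MV}, the $IH(X_{t_\mu})$ are the irreducible representations of the dual group $G^\vee$, and the degree of a weight space is twice its height. So the filtration by the $IH^{\le k}$ is stable under the negative Borel subgroup $B_-^\vee$. Cup product by $u$ is a tensor automorphism of the fiber functor, so it is the action of some $g\in G^\vee$ \cite{Gin}, \cite[\S3]{YZ}.

Up to a nonzero factor, $\tau_u(0)$ is the matrix coefficient of $g$ from the lowest to the highest weight vector of $IH(X_{t_{\lambda_0}})$. Since $\lambda_0$ is regular, the Bruhat decomposition shows that $g\in B_-^\vee\dot w_0B_-^\vee$. In every representation $\dot w_0$ maps degree $k$ onto degree $-k$, and the lemma follows.
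\end{proof}

\begin{lem}\label{lem:fusion}
For $w\in W^0$ and $n\ge1$, there is a degeneration with $\dim\XX_o=n\ell(w)$ such that $H^*(\psi)\cong IH(X_w)^{\otimes n}$ as modules.
\end{lem}
\begin{proof}
Consider the Beilinson--Drinfeld Grassmannian \cite[\S5]{MV} of $G$-bundles on $\PP^1$ trivialized away from $t,2t,\ldots,nt$, where $t\in\C$. It is ind-projective over $\C$. Its fiber at $0$ is $\Gr$, and over $\C^*$ it is $\Gr^n\times\C^*$. Let $\XX$ be the closure of $X_w^n\times\C^*$, let $o=0$, and take the intersection complex. Then $H^*(\psi)\cong IH(X_w^n)$. We must identify the action of $A$.

Let $\mathcal E$ be the universal bundle, and let $c\in H^{>0}(BG)$. Integrating $c(\mathcal E)$ over $\PP^1$ gives a class on the whole family. Its restriction $a_c$ to $\Gr\simeq\Omega^2BK$ is the double cohomology suspension of $c$. The classes $a_c$ are primitive and generate $A$. Because $\mathcal E$ is trivialized away from the $n$ points, excision shows that the restriction to a fiber $\Gr^n$ is $\sum_i{\rm pr}_i^*a_c$. This is the iterated coproduct of $a_c$, as required.
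\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HL}]
Consider the admissible path of characters
\begin{equation}\label{E:path}
u_\theta=u(\theta)\,e^{(1-\theta)L}
\end{equation}
from $e^L$ to $u$. We claim that every $IH(X_w)$ is $u_\theta$-Lefschetz for every $\theta\in[0,1]$. The theorem then follows from Proposition \ref{prop:reduce}.

For $\theta>0$ we have $\tau_{u_\theta}(0)=\theta^{\ell(t_{\lambda_0})}\tau_u((1-\theta)/\theta)\ne0$. For $\theta=0$ this number is positive, since $L$ is ample. So Lemma \ref{lem:satake} proves the claim for spherical Schubert varieties. By compactness there is $b\ge1$ such that $\rho_{u_\theta}(IH(X_{t_\mu}))\le b$ for all $\mu\in B$ and all $\theta$.

Let $\Theta$ be the set of $\theta$ for which all $IH(X_w)$ are $u_\theta$-Lefschetz. It contains $0$ by hard Lefschetz. By \eqref{E:gen} and Lemmas \ref{lem:basic} and \ref{lem:conv}, membership in $\Theta$ can be tested on the finitely many $w\in F$. So $\Theta$ is open. Suppose that it is not all of $[0,1]$, and let $\theta_0$ be the least element of its complement.

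Fix $\theta<\theta_0$, and put $R=\max_{v\in F}\rho_{u_\theta}(IH(X_v))$. The same two lemmas give
$$\rho_{u_\theta}(IH(X_v))\le R\,b^{\ell(v)}\qquad\text{for all }v\in W^0 .$$
Take the degeneration of Lemma \ref{lem:fusion}, and restrict the path to $[0,\theta]$. Apply Proposition \ref{prop:reduce} to $\gr\,\psi$, and then Proposition \ref{prop:complex}. We obtain
$$\rho_{u_\theta}(IH(X_w))^n=\rho_{u_\theta}(H^*(\psi))\le\rho_{u_\theta}(H^*(\gr\,\psi))\le R\,b^{n\ell(w)} .$$
Taking $n$-th roots and letting $n\to\infty$ gives $\rho_{u_\theta}(IH(X_w))\le b^{\ell(w)}$. This bound no longer depends on $\theta<\theta_0$. By Lemma \ref{lem:basic}(4) we get $\theta_0\in\Theta$, a contradiction.
\end{proof}

\section{Schur positivity}\label{sec:schur}

\subsection{Rectangles}
\begin{prop}\label{prop:rect}
Suppose that $\tau_u$ has no zero in $(0,\infty)$. Let $r,c\ge1$, and let $Y\subset\Gr$ be an irreducible projective subvariety of dimension $rc$. Then $\langle s_{(c^r)}(u),[Y]\rangle\ge0$.
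\end{prop}
\begin{proof}
Replacing $u$ by $ue^{tL}$ and letting $t\to0^+$, we may assume that $\tau_u(0)\ne0$. Take $k_0=c-r+1$. We work with the group $G^r$, whose affine Grassmannian is $\Gr^r$, and with the test forms
$$\beta=(\beta_{u_\theta,\varepsilon})^{\boxtimes r}\quad\text{on}\quad V=\R[y_1,\ldots,y_r],\qquad(\theta,\varepsilon)\in[0,1]\times[0,\infty),$$
where $u_\theta$ is as in \eqref{E:path}. Every path of parameters starting at $(0,0)$ is admissible. The Schubert varieties of $\Gr^r$ are products. So by the claim in the proof of Theorem \ref{thm:HL}, and Lemmas \ref{lem:gauss} and \ref{lem:basic}(2), their intersection cohomology is $\beta$-Lefschetz for all parameters. Embed $Y$ diagonally in $\Gr^r$. By Proposition \ref{prop:reduce}, the module $M=IH(Y)$ is also $\beta$-Lefschetz for all parameters.

The ring $A^{\otimes r}$ acts on $M$ through its multiplication map to $A$. Therefore $T$ is invariant under the symmetric group $S_r$ permuting the $y_i$, and it remains perfect on sign-isotypic parts. The antisymmetric polynomial of least degree is $\Delta=\prod_{i<j}(y_j-y_i)$. For $k=-rc+r(r-1)$, the sign-isotypic parts of $(M\otimes V)^{\le k}$ and $(M^*\otimes V)^{\le k}$ are the lines spanned by $1\otimes\Delta$ and $\int_Y\otimes\,\Delta$. We conclude that
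$$J(\theta,\varepsilon)=\langle\beta(\Delta,\Delta),[Y]\rangle$$
never vanishes. So its sign is that of
$$J(0,0)=(-1)^{\binom r2}\,\langle e^{rL},[Y]\rangle\;\EE\prod_{i<j}(\zeta_j-\zeta_i)^2 ,$$
where the $\zeta_i$ are independent Gaussians. This sign is $(-1)^{\binom r2}$.

For $\varepsilon>0$ we have $\varepsilon^{\binom r2}\Delta=\det(z_i^{\,a})$. Expanding both determinants and using \eqref{E:moments},
$$\varepsilon^{r(r-1)}J(1,\varepsilon)=r!\,\Big\langle\det\Big(\sum_{j}q^{(a+b+k_0-j)^2}u_j\Big)_{0\le a,b<r},\,[Y]\Big\rangle .$$
Let $\varepsilon\to\infty$, so that $q\to0$. The determinant tends to $\det(u_{a+b+c-r+1})$. Reversing the order of its rows shows that this is $(-1)^{\binom r2}s_{(c^r)}(u)$, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
A Schur function of degree less than $m$ is a Schubert class for $SL(m)$ \cite{LM}. By \eqref{E:factor} and \eqref{E:gen}, each $\xi_w$ is a product of Schubert classes of dimension at most $m_G$. So for $m>m_G$ every $\eta_u$ takes values in $H_*(\Gr_{SL(m)})$.

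(a)$\Rightarrow$(b). The Schubert classes for $SL(m)$ are Schur positive \cite{Lam2}, and $\langle u,\xi_w\rangle$ is the coefficient of $s_{(\ell(w))}$ in $\eta_u(\xi_w)$.

(b)$\Rightarrow$(c). By the Chevalley formula, each $L^j\cap\xi_w$ is a nonnegative combination of Schubert classes. So $\tau_u$ has nonnegative coefficients. It is not zero, since $L$ is ample.

(c)$\Rightarrow$(a). First let $m=\infty$. Given $w$ and a partition $\mu$ of $\ell(w)$, choose a rectangle $(c^r)$ containing $\mu$. Write $\nu^\vee$ for the complement of a partition $\nu$ in this rectangle. Take $n>rc$, and let $u'$ be the character $h_i\mapsto1$ of $H_*(\Gr_{SL(n)})$. Then $\eta_{u'}$ is the inclusion into $\Sym$. By \cite{Lam2}, $u'$ satisfies (b), and hence (c). Let $X'\subset\Gr_{SL(n)}$ be the Schubert variety with class $s_{\mu^\vee}$. By \eqref{E:eta}, $\langle s_\nu(u'),[X']\rangle=\delta_{\nu,\mu^\vee}$.

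The character $u\boxtimes u'$ for $G\times SL(n)$ has polynomial $\tau_u\tau_{u'}$, so Proposition \ref{prop:rect} applies to it. The coproduct of $s_{(c^r)}$ is $\sum_\nu s_\nu\otimes s_{\nu^\vee}$. Therefore
$$\langle s_\mu(u),\xi_w\rangle=\langle s_{(c^r)}(u\boxtimes u'),[X_w\times X']\rangle\ge0 .$$
Thus $\eta_u(\xi_w)$ is Schur positive.

Now let $m_G<m<\infty$. If $\ell(w)\le m_G$, the Schur expansion of $\eta_u(\xi_w)$ is its Schubert expansion. Every other $\eta_u(\xi_w)$ is a product of these, and the Schubert structure constants of $H_*(\Gr_{SL(m)})$ are nonnegative \cite[\S8]{Lam1}, \cite{LS}. This proves (a).

Finally, suppose in addition that $\tau_u(0)\ne0$. For small $\delta>0$, the character $u''=ue^{-\delta L}$ still satisfies (c). By \eqref{E:eta},
$$\eta_u(\xi_w)=\sum_{j=0}^{\ell(w)}\frac{(\delta h_1)^j}{j!}\,\eta_{u''}(L^j\cap\xi_w).$$
Each term is a nonnegative combination of Schubert classes. The last is a positive multiple of $h_1^{\ell(w)}$, which contains every Schubert class of its degree by the Pieri rule \cite{LM}. \qed

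\section{$k$-Schur functions and Toeplitz matrices}\label{sec:typeA}
Let $G=SL(k+1)$, so that $H_*(\Gr)=\R[p_1,\ldots,p_k]$. A character $u$ is a specialization $p_j\mapsto a_j$, which we write as $f\mapsto f[a]$. The morphism $\eta_u$ is the substitution $p_j\mapsto a_jp_j$. Condition (b) holds exactly when all minors of the Toeplitz matrix $(h_{j-i}[a])_{0\le i,j\le k}$ are nonnegative \cite{Rie,LR,LT}.

Write ${\rm hook}(\nu)=\nu_1+\nu'_1-1$. The nonzero minors of the generic Toeplitz matrix of this size are the skew Schur functions whose outer shape $\nu$ has ${\rm hook}(\nu)\le k$. So Theorem \ref{thm:main} gives:

\begin{cor}\label{cor:kschur}
The substitution $p_j\mapsto a_jp_j$ makes every $k$-Schur function Schur positive if and only if $s_\nu[a]\ge0$ for the finitely many $\nu$ with ${\rm hook}(\nu)\le k$.
\end{cor}

The case $a_j=1$ is the Schur positivity of $k$-Schur functions. A Schur function $s_\lambda$ with ${\rm hook}(\lambda)\le k$ is a $k$-Schur function \cite{LM}. We therefore also obtain inequalities for the characters $\chi^\lambda$ of the symmetric group and for Littlewood--Richardson coefficients.

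\begin{cor}
Let $\lambda,\mu$ be partitions of $n\ge1$, and let $k={\rm hook}(\lambda)$. Then
\begin{align*}
\sum_{g\in S_n}\chi^\lambda(g)\chi^\mu(g)\,s^{\#\{\text{cycles of }g\}}&>0&&\text{for all real }s>k-1,\\
\sum_{\alpha,\beta}c^\lambda_{\alpha\beta}\,c^\mu_{\alpha\beta}\cos\big((|\alpha|-|\beta|)\varphi\big)&\ge0&&\text{for all }|\varphi|\le\pi/(k+1).
\end{align*}
\end{cor}
\begin{proof}
The first sum is $n!$ times the coefficient of $s_\mu$ in $\eta_u(s_\lambda)$, for $a_j=s$. By the hook-content formula, $s_\nu[a]>0$ whenever ${\rm hook}(\nu)\le k$. These finitely many strict inequalities persist for $ue^{-\delta L}$ with $\delta>0$ small. So $ue^{-\delta L}$ satisfies (c), whence $\tau_u(0)\ne0$ and the strict part of Theorem \ref{thm:main} applies.

The second sum is the same coefficient for $a_j=2\cos j\varphi$. Here $s_\nu[a]$ vanishes if $\nu$ has more than two rows, and otherwise equals $\sin((\nu_1-\nu_2+1)\varphi)/\sin\varphi$. So Corollary \ref{cor:kschur} applies.
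\end{proof}

Neither range can be enlarged as a function of $k$. For $\lambda=(k)$ and $\mu=(1^k)$, the first sum is $s(s-1)\cdots(s-k+1)$. For $\lambda=\mu=(k)$, the second is $\sin((k+1)\varphi)/\sin\varphi$.

\begin{remark}
New positive morphisms occur even over $\Z$. Take $k=5$ and specialize to the two variables $\sqrt3\,e^{\pm\sqrt{-1}\,\pi/6}$. Then $e_1=e_2=3$ and $e_3=e_4=e_5=0$, and $\eta_u$ is positive by Corollary \ref{cor:kschur}.

A representation of $SL(6)$ inducing $\eta_u$ would have Dynkin index $3$. Its nontrivial summands would be three copies of $\C^6$ or its dual, which forces $e_3\ge1$. So \cite{Lam2} does not apply. Nor does $u$ extend to a Schur-nonnegative specialization of $\Sym$, in which case the nonnegativity of Kronecker coefficients would have sufficed. Such an extension would have $e_j=0$ for all $j\ge3$, and hence $h_6=-27$.
\end{remark}

\begin{remark}\label{rem:open}
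Lam's theorem allows any target $G'$, whereas Theorem \ref{thm:main} covers $G'=SL(m)$ with $m_G<m\le\infty$. For an arbitrary target, a positive Hopf morphism must pull back characters satisfying (b) to characters satisfying (b). We expect the converse to hold. Theorem \ref{thm:main} proves it for the targets treated here, but we have no proof in general.
\end{remark}

\end{document}
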